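\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Distance and volume bounds for graphs\\ under integral Bakry-\'Emery curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove graph versions of the theorems of Petersen-Sprouse and Aubry on integral Ricci curvature. Consider a weighted graph with jump rates bounded above and below, and let $\kappa$ be its Bakry-\'Emery curvature in dimension $N$. For $p>N/2$, $K>0$ and any non-empty vertex set $V_0$, the volume outside the tube of radius $(1+\delta)\pi\sqrt{N/K}+C$ around $V_0$ is at most a constant times the integral of $(1-\kappa/K)_+^p$ over the complement of $V_0$. If this function has small mean, then the graph and its fundamental group are finite, and the Bonnet-Myers and Lichnerowicz estimates hold up to an arbitrarily small loss. The proofs rest on an $L^{2p}$ Laplacian comparison theorem for a viscous eikonal equation, which also yields a volume comparison of Petersen-Wei type.
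\end{abstract}

\section{Introduction}
Much of Riemannian comparison geometry survives when a lower Ricci bound holds only in an integral sense. Petersen and Wei \cite{PW} proved Laplacian and volume comparison theorems on $n$-manifolds whose error is the $L^p$-norm of the curvature deficit, for $p>n/2$. Petersen and Sprouse \cite{PS} deduced that the Bonnet-Myers bound is stable under deficits that are locally small in $L^p$. Aubry \cite{Au} showed that a global assumption is enough. A deficit in $L^p$ forces finite volume, and a deficit with small $L^p$-mean forces compactness, a finite fundamental group, and almost sharp diameter and eigenvalue bounds.

On graphs, Ricci curvature can be defined by the $\Gamma$-calculus of Bakry and \'Emery \cite{BE,LY}. The discrete Bonnet-Myers theorem is due to Liu, M\"unch and Peyerimhoff. Together with Rose, they asked for analogues of diameter bounds such as that of Petersen and Sprouse, and treated graphs that are positively curved away from an exceptional set. In the notation of Section~\ref{sec:setting}, their results in finite dimension $N$ are as follows.

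\begin{theorem}[\cite{LMP,LMPR}]\label{thm:old}
Let $G=(V,w,m)$ be a complete weighted graph in the sense of these papers (every finite graph is), with $\inf m>0$, and let $K,K_0>0$.
\begin{enumerate}
\item If $\kappa\geq K$, then $\diam_\sigma(G)\leq\pi\sqrt{N/K}$.
\item If $\kappa\geq K$ outside a set $V_0\neq\emptyset$ and $\kappa\geq-K_0$ on $V_0$, then every intrinsic metric $\rho$ with jump size $R_\rho$ satisfies
$\rho(\cdot,V_0)\leq R_\rho+18.2\,e^{2K_0/K}\sqrt{N/(K+K_0)}$.
\end{enumerate}
\end{theorem}

Both hypotheses are pointwise. M\"unch and Rose \cite{MR} later obtained diameter, eigenvalue and fundamental group bounds under Kato and spectral conditions, which involve the heat semigroup or the spectrum of the graph itself. They point to the lack of Sobolev inequalities as the obstacle to carrying over the Riemannian techniques for almost positive curvature. Volume doubling is known under pointwise bounds: see \cite{Mu,PR} for $CD(0,N)$, and \cite{GHH,DLZ} for infinite dimension and a vertex measure bounded above and below. Integral bounds for the different curvature notion of Lin, Lu and Yau are studied in \cite{RO}. To our knowledge, the $L^p$ theory of \cite{PW,PS,Au} has had no counterpart for Bakry-\'Emery curvature on graphs.

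We develop this theory for graphs with elliptic jump rates, in the full Riemannian range $p>N/2$. The vertex measure need not be bounded above or below. The central result bounds the volume outside a tube around an arbitrary set $V_0$, of almost the radius in Theorem~\ref{thm:old}.1, by the curvature deficit outside $V_0$. When that deficit vanishes, this removes the factor $e^{2K_0/K}$ from Theorem~\ref{thm:old}.2 for elliptic graphs. When $V_0$ is a point, it leads to Aubry's theorem.

Our substitute for the distance function is a solution of $\sqrt{\Gamma u}=1+\nu\Delta u$ with a large constant $\nu$. The use of a viscous Hamilton-Jacobi equation to avoid the chain rule goes back to M\"unch's modified heat equation \cite{Mu}. For our equation, Bochner's formula becomes an exact Riccati equation for $\Delta u$ along a Markov generator whose divergence is again exactly $\Delta u$. It can therefore be integrated as in \cite{PW}, which handles $p>(N+1)/2$. To reach $p>N/2$ one has to gain a dimension. For diffusions this is done with the chain rule \cite{BQ}. On a graph, the same computation leaves a term of order one, coming from the third moment of the increments of $u$, and we absorb this term by the viscosity. Section~\ref{sec:setting} states the results, Section~\ref{sec:eikonal} proves the Laplacian comparison, and Section~\ref{sec:bounds} derives the geometric bounds.

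\section{Setting and main result}\label{sec:setting}
A graph $G=(V,w,m)$ consists of a set $V$ with at least two elements, symmetric edge weights $w_{xy}\geq0$ with $w_{xx}=0$, and a vertex measure $m>0$. We write $x\sim y$ if $w_{xy}>0$, and assume that $G$ is connected. Put $q(x,y)=w_{xy}/m(x)$ and $\Deg(x)=\sum_yq(x,y)$. The combinatorial distance is $d$. Its closed balls are $B_r(x)$, and $T_r(S)=\{d(\cdot,S)\leq r\}$.

\begin{definition}
Let $\alpha\in(0,1]$. We call $G$ \emph{$\alpha$-elliptic} if $\Deg\leq1$ and $q(x,y)\geq\alpha$ whenever $x\sim y$.
\end{definition}

For graphs of bounded weighted degree, $\Deg\leq1$ is a normalization obtained by scaling $m$. All graphs below are $\alpha$-elliptic. With $\nabla f=f(y)-f(x)$, we set
\[
\Delta f(x)=\sum_yq(x,y)\nabla f,\qquad \Gamma(f_1,f_2)(x)=\frac12\sum_yq(x,y)\nabla f_1\nabla f_2,
\]
\[
2\Gamma_2(f_1,f_2)=\Delta\Gamma(f_1,f_2)-\Gamma(f_1,\Delta f_2)-\Gamma(f_2,\Delta f_1),
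\]
and $\Gamma f=\Gamma(f,f)$, $\Gamma_2f=\Gamma_2(f,f)$, $P_t=e^{t\Delta}$. At a vertex $x$, the symbol $|\nabla f|$ means $\max_{y\sim x}|f(y)-f(x)|$. We write $\int f=\sum_xf(x)m(x)$, and $\sum_e$ for the sum over unordered edges with weights $w_{xy}$. If $f_1$ has finite support, then $\int f_1\Delta f_2=-\int\Gamma(f_1,f_2)=-\sum_e\nabla f_1\nabla f_2$, and
\begin{equation}\label{eq:ibp}
\int f_1\Gamma(u,f_2)=-\int f_2\bigl(f_1\Delta u+\Gamma(u,f_1)\bigr).
\end{equation}

\begin{definition}
Fix $N\in[2,\infty)$.
\begin{enumerate}[(i)]
\item The \emph{curvature} $\kappa(x)$ is the largest number such that $\Gamma_2f\geq\kappa(x)\Gamma f+\frac1N(\Delta f)^2$ holds at $x$ for all $f$. The condition $CD(K,N)$ means $\kappa\geq K$.
\item For $\emptyset\neq V_0\subset V$ let $\sigma_{V_0}(x)=\sup\{f(x)\mid\Gamma f\leq1,\ f=0\text{ on }V_0\}$. The \emph{resistance metric} is $\sigma(x,y)=\sigma_{\{y\}}(x)$.
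\end{enumerate}
\end{definition}

A metric $\rho$ is intrinsic if $\Gamma\rho(x,\cdot)\leq1$ for all $x$. Then $\Gamma\rho(\cdot,V_0)\leq1$, so $\rho(\cdot,V_0)\leq\sigma_{V_0}$. Hence our distance bounds hold for all intrinsic metrics at once. For finite $G$, let $\lambda_1$ be the first positive eigenvalue of $-\Delta$, and let $\pi_1(G)$ be the fundamental group of $G$ with all cycles of length three and four filled in.

We record some elementary facts. With $\Lambda=\sqrt{2/\alpha}$,
\begin{equation}\label{eq:basic}
|\nabla f|\leq\Lambda\sqrt{\Gamma f},\qquad(\Delta f)^2\leq2\Gamma f,\qquad\sqrt2\,d\leq\sigma\leq\Lambda d,\qquad m(T_1(S))\leq(1+\alpha^{-1})m(S).
\end{equation}
Expanding the definition gives, as in \cite{LY},
\begin{align}\label{eq:G2}
\Gamma_2f(x)={}&\frac14\sum_{y,z}q(x,y)q(y,z)\bigl(f(z)-2f(y)+f(x)\bigr)^2\notag\\
&-\frac14\sum_yq(x,y)\bigl(\Deg(x)+\Deg(y)\bigr)(\nabla f)^2+\frac12(\Delta f(x))^2.
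\end{align}
Thus $\kappa\geq-1$, and the choice $f=1_{\{x\}}$ shows $\kappa\leq2$. Finally, differentiating $s\mapsto P_s\Gamma P_{t-s}f$ and using Jensen's inequality gives, for bounded $f$ and $\kappa_-=\max\{-\kappa,0\}$,
\begin{equation}\label{eq:sg}
\Gamma P_tf+\frac{2t}N(\Delta P_tf)^2\leq P_t\Gamma f+2\int_0^tP_s\bigl(\kappa_-\Gamma P_{t-s}f\bigr)\,ds.
\end{equation}

\begin{theorem}\label{thm:main}
Let $N\in[2,\infty)$, $p>N/2$, $\alpha\in(0,1]$ and $\delta\in(0,1)$. There are $C,\eps>0$, depending only on these four numbers, such that the following holds for every $\alpha$-elliptic graph $G$ and every $K>0$. Put $W=(K-\kappa)_+$.
\begin{enumerate}[(i)]
\item For every finite non-empty $S\subset V$ and $1\leq r\leq R$,
\[
m(T_R(S))\leq C\Bigl(\frac Rr\Bigr)^{2p}m(T_r(S))+CR^{2p}\int_{T_{CR}(S)\setminus S}\kappa_-^p.
\]
\item For every non-empty $V_0\subset V$,
\[
m\Bigl(\Bigl\{\sigma_{V_0}>(1+\delta)\pi\sqrt{N/K}+C\Bigr\}\Bigr)\leq\frac C{K^p}\int_{V\setminus V_0}W^p.
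\]
\item If $\int W^p<\infty$, then $m(V)<\infty$.
\item If $\int W^p$ is finite and at most $\eps K^pm(V)$, then $V$ and $\pi_1(G)$ are finite, and
\[
\diam_\sigma(G)\leq(1+\delta)\pi\sqrt{\frac NK},\qquad\lambda_1\geq(1-\delta)\frac{NK}{N-1}.
\]
\end{enumerate}
\end{theorem}

The constants do not depend on $K$, and the main case is that of small $K$. They are not explicit, because Lemma~\ref{lem:growth} uses compactness. The next two examples show that the dependence on $\alpha$ is necessary, that $N$ in the radius cannot be lowered below $N-2$, and that (ii) and (iv) fail for $p<(N-1)/2$. We do not know what happens for $(N-1)/2\leq p\leq N/2$.

\begin{example}
Join any number of cliques of size $n\geq4$ in a row by disjoint single edges, and take unit edge weights and $m=n$. In a clique alone, $\Gamma_2f\geq\frac12\Gamma f$. At a vertex not on a joining edge, \eqref{eq:G2} shows that these edges lower $\Gamma_2f$ by at most $\frac1{2n}\Gamma f$. So for $N=8$ and $K=1/8$, the deficit $W$ vanishes at all but two vertices of each clique. The mean of $(W/K)^p$ is $O(1/n)$, while the diameter is arbitrary.
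\end{example}

\begin{example}
We use birth-death chains, whose curvature is studied in \cite{HM}. Let $0<2c<N-2$, $\omega=\pi/(n+2c)$ and $K=2c^2\omega^2/(N-2)$. On $\{0,\dots,n\}$ put $q(x,x\pm1)=(1\pm b(x))/2$, where $b(0)=1$, $b(n)=-1$, and $b(x)=c\omega\cot(\omega(x+c))$ otherwise. This graph is $(2+2c)^{-1}$-elliptic. We claim that it satisfies $CD(K,N)$ for large $n$.

Let $X=q(x,x+1)(f(x+1)-f(x))$ and $Y=q(x,x-1)(f(x)-f(x-1))$. By \eqref{eq:G2}, the value of $\Gamma_2f-K\Gamma f-\frac1N(\Delta f)^2$ at $x$ is at least
\[
-\frac{b(x+1)+K}{1+b(x)}X^2+\frac{b(x-1)-K}{1-b(x)}Y^2+\frac{N-2}{2N}(X-Y)^2,
\]
with $Y$ omitted at $x=0$ and $X$ at $x=n$. Put $\varrho=\omega/\sin(\omega(x+c))$, $U=(X+Y)/2$ and $D=X-Y$. Since $b^2=c^2(\varrho^2-\omega^2)$ and $b(x\pm1)=b\mp c\varrho^2+O(\varrho^3)$, this form equals
\[
2c\Bigl(1-\frac{2c}{N-2}\Bigr)\varrho^2U^2+\frac{N-2}{2N}\Bigl(D-\frac{2Nb}{N-2}U\Bigr)^2+O(\varrho)(\varrho^2U^2+D^2).
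\]
It is therefore positive beyond a fixed distance from the endpoints. For fixed $x$ and $n\to\infty$ we have $b(x)\to c/(x+c)$ and $K\to0$. The limiting form is positive definite exactly when $2+2/c>2N/(N-2)$, which holds. By symmetry the claim follows.

As $\sigma(0,n)\geq\sqrt2\,n$, letting $2c\uparrow N-2$ gives diameters at least $(1-o(1))\pi\sqrt{(N-2)/K}$. Now glue any number of copies end to end, with $b=0$ at the junctions. Then $W=0$ except at the junctions and their neighbors, and on each copy $m(x)$ is comparable to $(1+\min\{x,n-x\})^{2c}$. The mean of $(W/K)^p$ is $O(n^{2p-2c-1})$. If $p<(N-1)/2$, this tends to zero for suitable $c$.
\end{example}

\section{CD conditions and the eikonal equation}\label{sec:eikonal}
We need one result on constant curvature bounds, due to Pajot and Russ \cite[Theorem~1.1]{PR} and, for finite graphs, to M\"unch \cite{Mu}. It says that a reversible Markov kernel on a connected graph which satisfies $CD(0,n)$ for an integer $n$, and whose non-zero entries are bounded below, has the volume doubling property. The doubling constant depends only on $n$ and that lower bound. We use it only at bounded scales.

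\begin{lemma}\label{lem:growth}
There is $n_0=n_0(N,\alpha)$ such that for every $\ell\in\mathbb N$ and all $L\geq L_0(N,\alpha,\ell)$, the bound $\kappa\geq-1/L$ on $B_L(x)$ implies $m(B_r(x))\leq(1+r)^{n_0}m(x)$ for $r=0,\dots,\ell$.
\end{lemma}

\begin{proof}
Apply the quoted theorem to the kernel with off-diagonal entries $q/2$ and diagonal entries $1-\Deg/2$. With \eqref{eq:basic}, it gives $n_0$ such that $m(B_r(x))<(1+r)^{n_0}m(x)$ for all $r\geq1$ in every $\alpha$-elliptic $CD(0,N)$ graph. Suppose the lemma fails for some $\ell$ along a sequence $L\to\infty$, and scale $w$ and $m$ so that $m(x)=1$. Each vertex has at most $1/\alpha$ neighbors, and on a ball of given radius the weights lie in a compact subset of $(0,\infty)$. So a subsequence of these pointed graphs converges on every ball. The limit is $\alpha$-elliptic, satisfies $CD(0,N)$, and violates the strict inequality.
\end{proof}

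For the rest of this section, $V_0\neq\emptyset$ has finite complement $\Omega$, and $d_0=d(\cdot,V_0)$. We solve the eikonal equation by Perron's method, imposing it only away from vertices of markedly negative curvature.

\begin{proposition}\label{prop:u}
Let $\nu\geq\Lambda$ and $\delta\in(0,1)$. There are $M\geq1$ and $L\in\mathbb N$, depending only on $N,\alpha,\nu,\delta$, and a function $u\geq0$ such that, with $Z=\{x\in\Omega\mid\kappa(x)<-1/L\}$,
\begin{enumerate}[(a)]
\item $u=0$ on $V_0$ and $|\nabla u|\leq M$,
\item $\sigma_{V_0}\leq(1+\delta)u+M$,
\item $\sqrt{\Gamma u}=1+\nu\Delta u$ outside $T_{2L}(V_0\cup Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t=N\nu^2/\delta$, $\tau=1/(4\nu)$, $c_1=2\sum_{r\geq0}(1+r)^{n_0}e^{-\tau r}$ and $M=\max\{\Lambda e^t,4t,2\Lambda c_1\}$. Choose $\ell$ with $4\Lambda(1+\ell)^{n_0}e^{-\tau\ell}<1$. Then choose $L\geq\max\{\ell,L_0\}$ with $2t(1+t)e^{2t}\leq\delta L$.

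Let $Ff=\sqrt{\Gamma f}-\nu\Delta f$ and $U=V\setminus T_L(V_0\cup Z)$. The derivative of $\sqrt{\Gamma f(x)}$ with respect to the difference $f(y)-f(x)$ is at most $q(x,y)\Lambda/2$. Hence $Ff(x)$ is non-increasing in each of these differences. Let $\cS$ be the set of $f\geq0$ which satisfy (a) and $Ff\leq1$ on $U$. It contains $0$, is compact, and is closed under maxima. Let $u$ be its largest element.

To prove (b), let $\Gamma f\leq1$ and $f=0$ on $V_0$. Then $|P_tf-f|\leq2t$. Since $\kappa_-\leq1$, \eqref{eq:sg} and Gronwall's lemma give $\Gamma P_sf\leq e^{2s}$. The random walk makes at most $t$ jumps on average up to time $t$, so $P_s\kappa_-\leq(1+t)/L$ on $U$ for $s\leq t$. Thus the left side of \eqref{eq:sg} is at most $1+\delta$ on $U$. By Cauchy-Schwarz,
\[
F(P_tf)\leq(1+\delta)^{1/2}\bigl(1+N\nu^2/(2t)\bigr)^{1/2}\leq1+\delta\qquad\text{on }U.
\]
Therefore $(P_tf-2t)_+/(1+\delta)\in\cS$, which gives $f\leq(1+\delta)u+4t$.

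To prove (c), let $x\notin T_{2L}(V_0\cup Z)$, so that $B_\ell(x)\subset U$. Put $g=\sqrt{\Gamma u}\leq M$, $\eta=e^{-\tau d(x,\cdot)}$ and $\chi=(\eta-e^{-\tau\ell})_+$. Then $\sqrt{\Gamma\chi}\leq2\tau\eta1_{B_\ell(x)}$. Testing $Fu\leq1$ against $\chi$ gives
\[
\int\chi g\leq\int\chi-\nu\int\Gamma(\chi,u)\leq\int\chi+\frac12\int_{B_\ell(x)}\eta g.
\]
Hence $\int_{B_\ell(x)}\eta g\leq2\int_{B_\ell(x)}\eta+2Me^{-\tau\ell}m(B_\ell(x))$, and Lemma~\ref{lem:growth} yields
\[
g(x)\leq c_1+2M(1+\ell)^{n_0}e^{-\tau\ell}<M/\Lambda.
\]
So $|\nabla u|<M$ at $x$. If $Fu(x)<1$, we could increase $u(x)$ slightly and stay in $\cS$, since this does not increase $Fu$ at any other vertex. This contradicts maximality.
\end{proof}

From now on we write
\[
g=\sqrt{\Gamma u},\qquad H=\Delta u.
\]
Both are bounded by $M$ in absolute value, and $u/M\leq d_0\leq2u+M$. Constants $C$, $c$ and $O(\cdot)$ may depend on $N,p,\alpha,\nu,\delta$. Constants $C_0$ depend only on $N,p,\alpha$. This distinction will allow us to choose $\nu$.

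We call a vertex \emph{regular} if it lies outside $T_{2L+2}(V_0\cup Z)$. At such a vertex and at its neighbors, $g=1+\nu H$, and therefore $g\geq g_0:=1/(1+2\nu)$ by \eqref{eq:basic}. The vertices made irregular by $Z$ are paid for by the curvature deficit:
\begin{equation}\label{eq:irr}
m(T_{2L+2}(Z))\leq Cm(Z)\leq C\int_\Omega\kappa_-^p.
\end{equation}
With $\bar g=(g(x)+g(y))/2$, define
\[
\cA f(x)=\sum_yq(x,y)\bigl(\nu\bar g-\tfrac12\nabla u\bigr)\nabla f.
\]
Since $|\nabla u|\leq\Lambda\bar g$ on every edge, the bracket is at least $\nu\bar g/2$. At a regular vertex, $\frac12\nabla(g^2)=\nu\bar g\nabla H$. Moreover, $\bar g$ is symmetric in $x$ and $y$. We obtain the two identities
\begin{equation}\label{eq:two}
\cA H=\Gamma_2u\ \text{ at regular vertices},\qquad\int\cA f=\int fH\ \text{ for finitely supported }f.
\end{equation}

The next lemma gains one dimension, up to terms that can be summed by parts. Let
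\[
Q(f)=\Gamma_2f+\kappa_-\Gamma f-\tfrac1N(\Delta f)^2,
\]
which is a non-negative quadratic form at each vertex. Put $\mu_j(x)=\frac12\sum_yq(x,y)(\nabla u)^j$ for $j=3,4$, so that $|\mu_j|\leq\Lambda^{j-2}g^j$. Let $\xi=\mu_3/g^3$, with $\xi=0$ where $g=0$. Then $|\xi|\leq\Lambda$. Finally, let $\mathcal E=H^2+|\nabla H|+\kappa_-$.

\begin{lemma}\label{lem:gain}
If $x$ is regular and $0\leq\lambda\leq H(x)$, then at $x$
\begin{align}
Q(u)&\geq\frac{2\lambda H}N-\frac{N-1}N\lambda^2-\frac\lambda2\Delta\xi-\lambda^2\Bigl(\Gamma(u,\mu_3)+\frac18\Delta\mu_4\Bigr)-C\lambda\mathcal E,\label{eq:gain}\\
\lambda|\Delta\xi|&\leq2Q(u)+C_0H^2+C\lambda\mathcal E.\label{eq:xi}
\end{align}
\end{lemma}

\begin{proof}
Let $z=u-u(x)$ and $v_0=z^2/2$. From $\nabla v_0=z\nabla u+\frac12(\nabla u)^2$ we get, on all of $V$,
\[
\Delta v_0=zH+g^2,\qquad\Gamma(u,v_0)=zg^2+\tfrac12\mu_3,\qquad\Gamma v_0=z^2g^2+z\mu_3+\tfrac14\mu_4.
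\]
At $x$ we have $z=0$ and $\nabla g=\nu\nabla H$. So both $\Delta(zg^2)$ and $\Gamma(u,\Delta v_0)$ equal $g^2H+O(|\nabla H|)$ there. Likewise
\[
\Delta(z^2g^2)=2g^4+O(|\nabla H|),\quad\Delta(z\mu_3)=\mu_3H+2\Gamma(u,\mu_3),\quad\Gamma(v_0,\Delta v_0)=O(H+|\nabla H|).
\]
Consequently,
\[
\Gamma_2(u,v_0)=\tfrac14\Delta\mu_3+O(|\nabla H|),\qquad\Gamma_2v_0=g^4+\Gamma(u,\mu_3)+\tfrac18\Delta\mu_4+O(H+|\nabla H|).
\]
Put $v=v_0/g(x)^3$. Since $\Delta\mu_3=g^3\Delta\xi+O(|\nabla H|)$ and $g(x)=1+\nu H\geq1$,
\begin{align*}
Q(u,v)&=\tfrac14\Delta\xi-\tfrac1NH+O(\mathcal E),\\
Q(v)&=\tfrac{N-1}N+\Gamma(u,\mu_3)+\tfrac18\Delta\mu_4+O(H+|\nabla H|+\kappa_-).
\end{align*}
Now \eqref{eq:gain} is the inequality $Q(u+\lambda v)\geq0$. On $B_1(x)$ we have $g=1+O(H+|\nabla H|)$, with the error evaluated at $x$. Hence $Q(v)\leq C_0+C(H+|\nabla H|+\kappa_-)$, and \eqref{eq:xi} follows from $2\lambda|Q(u,v)|\leq Q(u)+\lambda^2Q(v)$.
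\end{proof}

We can now prove the Laplacian comparison theorem.

\begin{theorem}\label{thm:lap}
There is $\nu=\nu(N,p,\alpha)\geq\Lambda$ such that, for every $\delta\in(0,1)$, the function $u$ of Proposition~\ref{prop:u} has the following property for some $\theta=\theta(N,p,\alpha,\delta)\in(0,1)$. Let $h\colon V\to[0,M]$ and $\omega\colon V\to[0,1]$. Suppose that $h=M$ on $T_{2L+4}(V_0)$, and that $|\nabla h|\leq\theta h^2+\omega$ wherever $h<M$. Then
\[
\int(\Delta u-h)_+^{2p}\leq C\int_\Omega(\kappa_-+\omega)^p.
\]
\end{theorem}

\begin{proof}
Let $E=\int_\Omega(\kappa_-+\omega)^p$, $\psi=H-h$ and $\ph=\psi_+$. Then $\ph=0$ on $T_{2L+4}(V_0)$, and on $\supp\ph$ we have $h<H\leq M$ and $\ph\leq H$. All quantities summed below are bounded. So by \eqref{eq:irr}, the irregular vertices of $\supp\ph$ and the edges at them contribute $O(E)$. For $a\in\{2p-2,2p-1\}$, which is positive, define the non-negative numbers
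\[
A_a=\int\ph^aH^2,\qquad D_a=\sum_e\nabla(\ph^a)\nabla\psi,\qquad X_a=\int\ph^aQ(u).
\]

\emph{Step 1: the integrated Riccati inequality.} Let $\Phi=\ph^{a+1}/(a+1)$. By convexity, $\beta(x,y):=\nabla\Phi-\ph(x)^a\nabla\psi\geq0$. Also $\beta(x,y)+\beta(y,x)=\nabla(\ph^a)\nabla\psi$, and
\[
\cA\Phi=\ph^a\cA\psi+\sum_yq(x,y)\bigl(\nu\bar g-\tfrac12\nabla u\bigr)\beta(x,y).
\]
If $\beta\neq0$ on an edge, then one endpoint lies in $\supp\ph$. If that endpoint is regular, then $g\geq1$ there, and the bracket is at least $\nu/4$. By \eqref{eq:two},
\[
\int\ph^a\Gamma_2u+\frac\nu4D_a\leq\int\Phi H+\int\ph^a\cA h+CE.
\]
On $\supp\ph$ we have $|\cA h|\leq C(\theta H^2+\omega)$. Since $(a+2)/2\geq p$ and $\kappa_-+\omega\leq2$, Young's inequality gives $\int\ph^a(\kappa_-+\omega)\leq\theta A_a+C_\theta E$. Here and below only $C_\theta$ depends on $\theta$. Thus
\begin{equation}\label{eq:ric}
X_a+\frac1NA_a+\frac\nu4D_a\leq\frac1{a+1}\int\ph^{a+1}H+C\theta A_a+C_\theta E.
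\end{equation}
Note that $0\leq\int\ph^{a+1}H\leq A_a$. As $2p>N$, the case $a=2p-1$ gives, for small $\theta$,
\begin{equation}\label{eq:high}
A_{2p-1}+D_{2p-1}\leq C_\theta E.
\end{equation}

\emph{Step 2: error terms.} From now on $a=2p-2$, and we drop this index. We write $\mathcal R$ for any quantity bounded in absolute value by $C\theta(A+D)+C_\theta E$. On an edge meeting $\supp\ph$, let $\hat\ph>0$ be the larger of the two values of $\ph$, and let $t=|\nabla\psi|$. For $s>0$,
\begin{equation}\label{eq:edge}
\min\{s,1\}\leq\frac{|\nabla(\ph^s)|}{\hat\ph^{s-1}\min\{t,\hat\ph\}}\leq\max\{s,1\}\qquad\text{if }t>0.
\end{equation}
If $t\leq\hat\ph$, then $\hat\ph^{a+1}t\leq\theta\hat\ph^{a-1}t^2+\hat\ph^{a+3}/\theta$. If $t>\hat\ph$, then $\hat\ph^{a+1}t=\nabla(\ph^{a+1})\nabla\psi$. By \eqref{eq:high} and \eqref{eq:edge}, it follows that $\sum_e\hat\ph^{a+1}t=\mathcal R$. Using $|\nabla H|\leq|\nabla\psi|+\theta H^2+\omega$ on $\supp\ph$, ellipticity, and \eqref{eq:high} once more, we get
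\[
\int\ph^{a+1}\mathcal E=\mathcal R,\qquad\sum_e|\nabla(\ph^{a+2})|=\mathcal R,\qquad\int\ph^{a+2}H=\mathcal R.
\]
Since $\mu_3$ and $\mu_4$ are bounded, \eqref{eq:ibp} and summation by parts then give
\[
\int\ph^{a+2}\Bigl(\Gamma(u,\mu_3)+\frac18\Delta\mu_4\Bigr)=\mathcal R.
\]

\emph{Step 3: gaining a dimension.} Take $\lambda=\ph/(N-1)$ in \eqref{eq:gain}. Its first two terms on the right add up to at least $\ph H/(N(N-1))$. Multiply by $\ph^a$ and sum. With $J=\sum_e|\nabla(\ph^{a+1})||\nabla\xi|$, Step 2 gives
\[
X\geq\frac1{N(N-1)}\int\ph^{a+1}H-J+\mathcal R.
\]
Inserting this into \eqref{eq:ric}, we obtain
\begin{equation}\label{eq:almost}
\gamma A+\frac\nu4D\leq J+\mathcal R,\qquad\gamma=\min\Bigl\{\frac1N,\ \frac1{N-1}-\frac1{2p-1}\Bigr\}>0.
\end{equation}

\emph{Step 4: the third moment.} Let $Y=\int\ph^{a+1}\Gamma\xi$ and $Y'=\int\ph^{a+1}|\Delta\xi|$. By \eqref{eq:edge} and Cauchy-Schwarz,
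\[
J^2\leq C_0\sum_e\hat\ph^{a-1}\min\{t,\hat\ph\}^2\cdot\sum_e\hat\ph^{a+1}(\nabla\xi)^2\leq C_0DY.
\]
From $\Gamma\xi=\frac12\Delta(\xi^2)-\xi\Delta\xi$ and $|\xi|\leq\Lambda$ we get $Y\leq\Lambda(J+Y')$. Hence $J\leq C_0(D+\sqrt{DY'})$. Next, \eqref{eq:xi} with $\lambda=\ph$ gives $Y'\leq2X+C_0A+\mathcal R$, and \eqref{eq:ric} gives $X\leq A+\mathcal R$. Altogether,
\[
J\leq C_0\Bigl(\sqrt\nu\,D+\frac A{\sqrt\nu}\Bigr)+\mathcal R.
\]
As $C_0$ does not depend on $\nu$, we can fix $\nu$ so large that \eqref{eq:almost} becomes
\[
\frac\gamma2A+\frac\nu8D\leq C\theta(A+D)+C_\theta E.
\]
For small $\theta$ this yields $\int\ph^{2p}\leq A\leq CE$.
\end{proof}

We keep this $\nu$ and put $B=\max\{4/\theta,\,2M(2L+4)\}$. The function $h=\min\{M,B/d_0\}$ satisfies $|\nabla h|\leq2B/d_0^2=2h^2/B$ wherever $h<M$. It is therefore admissible with $\omega=0$, and we obtain the analogue of the estimate of Petersen and Wei:
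\begin{equation}\label{eq:PW}
\int_\Omega\Bigl(\Delta u-\frac B{d_0}\Bigr)_+^{2p}\leq C\int_\Omega\kappa_-^p.
\end{equation}

\section{Volume and distance bounds}\label{sec:bounds}
We start with the volume comparison, which is also needed for the distance bound.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
By the last inequality in \eqref{eq:basic}, it suffices to treat $B\leq r\leq R$ and to prove the estimate with $T_{3r}(S)$ in place of $T_r(S)$. Let $\Omega=T_{C_1R}(S)\setminus S$, with $C_1\geq20M$ to be chosen. Let $u$ belong to $V_0=V\setminus\Omega$, and put $E=\int_\Omega\kappa_-^p$. Write $d_S$ for the distance to $S$, and $d'\in[0,\infty]$ for the distance to $V\setminus T_{C_1R}(S)$. Define
\[
h=\min\bigl\{M,\ \max\{B/d_S-B/r,\ B/d'\}\bigr\}.
\]
Then $h=M$ on $T_{2L+4}(V_0)$. Where $h<M$, we have $2B/d_S^2\leq4h^2/B+4B/r^2$. So Theorem~\ref{thm:lap} applies with $\omega=4Br^{-2}1_{T_{r+1}(S)}$, and $\ph=(H-h)_+$ satisfies
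\begin{equation}\label{eq:phiS}
\int\ph^{2p}\leq CE+Cr^{-2p}m(T_{3r}(S)).
\end{equation}

Let $R'=3MR$. Put $s=(R'-u)_+$ on $T_{10MR}(S)$ and $s=0$ elsewhere. Since $d_0\leq2u+M$, the support of $s$ lies in $T_{7MR}(S)$. On an edge with $s(x)\geq s(y)$ we therefore have $s(x)-s(y)=\min\{|\nabla u|,s(x)\}\geq|\nabla u|s(x)/R'$, and so
\[
-\nabla(s^2)\nabla u\geq s(x)^2(\nabla u)^2/R'.
\]
Let $b=\chi s^2$ with $\chi=\min\{1,(d_S/r-1)_+\}$. Summation by parts and the product rule on edges give
\[
\int bH=-\sum_e\nabla b\nabla u\geq\frac1{R'}\int bg^2-\frac{CR^2}r\,m(T_{3r}(S)).
\]
On $\supp b$ we have $g\geq g_0$ outside a set of measure $O(E)$. There, $h\leq B/((C_1-7M)R)\leq g_0^2/(4R')$ if $C_1$ is large. Consequently $H\leq h+\ph\leq g_0^2/(2R')+CR^{2p-1}\ph^{2p}$ on $\supp b$, and
\[
\frac1{R^2}\int b\leq CR^{2p}\int\ph^{2p}+CE+\frac{CR}r\,m(T_{3r}(S)).
\]
As $b\geq R^2$ on $T_R(S)\setminus T_{2r}(S)$, the claim follows from \eqref{eq:phiS}.
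\end{proof}

The distance bound is proved in two stages. A comparison with the cotangent shows that beyond the Bonnet-Myers radius, $\Delta u\leq-A\sqrt K$ up to a controlled error, with $A$ as large as we like. This forces the volume to decay faster than part (i) permits, unless the volume is itself of the size of the error.

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii) and (iii)]
Part (iii) follows from (ii) with $V_0$ a point, since $\sigma$-balls are finite. For (ii), we may assume that $k=\sqrt K$ is smaller than any given positive constant. Indeed, for $K\geq K_1$ with fixed $K_1\leq1$, the bound $\kappa\geq-1$ gives $(K_1-\kappa)_+/K_1\leq CW/K$, and the radius for $K_1$ is a constant. Put
\[
s_1=(1+\delta)\pi\sqrt N+\delta,\qquad R_*=\bigl((1+\delta)(s_1+\delta)+\delta\bigr)/k,\qquad\ell=2R_*/\delta.
\]
Since $\delta$ is arbitrary, it suffices to bound the measure of $\{\sigma_{V_0}>(1+\delta)R_*\}$.

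\emph{Step 1: localization.} We claim that it is enough to prove
\begin{equation}\label{eq:goal}
m(\{\sigma_{V_0}>R_*\})\leq CK^{-p}E,\qquad E=\int_\Omega W^p,
\end{equation}
when $\Omega=V\setminus V_0$ is finite and $d_0\leq4\ell$. For general $V_0$, let $F$ be a finite subset of $\{\sigma_{V_0}>(1+\delta)R_*\}$. Put $F_j=F\cap\{j\ell\leq d_0<(j+1)\ell\}$ and $\Omega_j=T_\ell(F_j)\setminus V_0$. These sets are finite, and no vertex lies in more than three of them. Moving towards $V_0$, one leaves $\Omega_j$ within $4\ell$ steps. For $x\in F_j$, choose $f$ vanishing on $V_0$ with $\Gamma f\leq1$, $0\leq f\leq2R_*$ and $f(x)>(1+\delta)R_*$. The function $\tilde f=f\cdot(1-d(x,\cdot)/\ell)_+$ vanishes outside $\Omega_j$ and has $\sqrt{\Gamma\tilde f}\leq1+\delta$. Hence $\sigma_{V\setminus\Omega_j}(x)>R_*$. Applying \eqref{eq:goal} to each $\Omega_j$ and summing bounds $m(F)$, which proves the claim.

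So let $\Omega$ be finite with $d_0\leq4\ell$, and take $u$ from Theorem~\ref{thm:lap}. Note that $ku\leq C$.

\emph{Step 2: a Kato-type inequality.} Let $C_*\geq1$ be the constant from part (i), and fix
\[
A=\max\{8BM/\delta,\ 2\cdot3^{2p+1}C_*^2M^2/\delta\}.
\]
Choose a smooth non-increasing $\zeta\colon[0,\infty)\to[-A,A]$ with
\[
\zeta=A\text{ on }[0,\delta],\qquad\zeta=-A\text{ on }[s_1,\infty),\qquad-\zeta'\leq\frac{1+\zeta^2/N}{1+\delta}.
\]
This is possible because the solution of the corresponding differential equation runs from $+\infty$ to $-\infty$ in time $(1+\delta)\pi\sqrt N$. Choose also a smooth $\beta\geq0$ with $\beta=0$ on $[0,\delta/2]$ and $\beta(s)=e^{-2As}$ for $s\geq\delta$. Put
\[
h=k\zeta(ku),\qquad b=\beta(ku),\qquad\ph=(H-h)_+,\qquad\cN f=\nu\Delta\bigl(f+\tfrac\nu2f^2\bigr)-\Gamma(u,f).
\]
Let $x$ be regular. Then $\cN H(x)=\Gamma_2u(x)$. For $y\sim x$, the derivative of $\cN f(x)$ with respect to $f(y)$ is
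\[
q(x,y)\bigl(\nu(1+\nu f(y))-\tfrac12\nabla u\bigr).
\]
It is non-negative for $f(y)\geq H(y)$, since $\nabla u\leq\Lambda g(y)$. If $\ph(x)=0$, then $\nabla u\leq\Lambda g(x)\leq\Lambda(1+\nu Ak)$, so for small $k$ it is also non-negative for $f(y)\geq h(y)$. Now compare $\max\{H,h\}=h+\ph$ with $H$ if $\ph(x)>0$, and with $h$ otherwise. This gives
\[
\cN(h+\ph)-\cN h\geq1_{\{\ph>0\}}(\Gamma_2u-\cN h)\qquad\text{at regular vertices}.
\]
On $\Omega'=\{ku\geq\delta/4\}$ we have $d_0\geq\delta/(4Mk)$. So for small $k$, the irregular vertices of $\Omega'$ have measure $O(E)$ by \eqref{eq:irr}. Multiplying by $b$ and summing by parts with \eqref{eq:ibp}, we find
\begin{equation}\label{eq:I}
\int_{\{\ph>0\}}I\leq CE,\qquad I=b(\Gamma_2u-\cN h)-\ph\Bigl(bH+\Gamma(u,b)+\nu\bigl(1+\tfrac\nu2(H+h)\bigr)\Delta b\Bigr).
\end{equation}
For small $k$, the function $I$ vanishes outside $\Omega'$.

\emph{Step 3: comparison with the cotangent.} By Taylor's formula and $|\nabla u|\leq M$,
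\[
\Gamma(u,b)=k\beta'g^2+O(k^2),\qquad\Delta b=O(k|H|+k^2),\qquad\cN h=-k^2\zeta'g^2+O(k^2|H|+k^3),
\]
with the derivatives evaluated at $ku$. In particular, $I\geq-C(K+H_+^2+W)$ on $\{\ph>0\}$. Let $\Sigma$ be the set of vertices of $\Omega'$ which are irregular, or have $H>Ak$, or have $W>\delta K/4$. On $\Omega'$ we have $B/d_0\leq Ak/2$, so $H>Ak$ implies $H\leq2(H-B/d_0)$. Hence \eqref{eq:PW}, \eqref{eq:irr} and Chebyshev's inequality give
\begin{equation}\label{eq:Sigma}
\int_\Sigma(K+H_+^2+W)\leq CK^{1-p}E.
\end{equation}
Now consider a vertex of $\Omega'\setminus\Sigma$ with $\ph>0$. There $-Ak\leq h<H\leq Ak$, so $ku>\delta$ and $g=1+O(k)$. The curvature inequality gives
\[
I\geq b\Bigl[\Bigl(1-\frac\delta4\Bigr)K+\frac{H^2}N-\frac{K+h^2/N}{1+\delta}+\ph(2Ak-H)\Bigr]-Ck^3.
\]
Since $H^2/N\geq h^2/N-Ak\ph$, the square bracket is at least $\delta K/4$. Also $b\geq c$, because $ku\leq C$. Thus $I\geq cK$ at such vertices if $k$ is small. By \eqref{eq:I} and \eqref{eq:Sigma}, they have total measure at most $CK^{-p}E$. We have $\ph\leq2Ak$ at these vertices, and $\ph\leq C(K+H_+^2)/k$ on $\Sigma$. Therefore
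\begin{equation}\label{eq:neg}
\int_{\{ku\geq s_1\}}(H+Ak)_+\leq CkK^{-p}E.
\end{equation}

\emph{Step 4: absorption.} Let $S=\{ku\geq s_1+\delta\}$, a finite set which we may assume non-empty. By Proposition~\ref{prop:u}(b), it contains $\{\sigma_{V_0}>R_*\}$ for small $k$. Put $r=\delta/(3C_*Mk)\geq1$. Then $T_{3C_*r}(S)\subset\{ku\geq s_1\}\subset\Omega$, and part (i) gives
\[
m(T_{3r}(S))\leq3^{2p}C_*\,m(T_r(S))+CK^{-p}E.
\]
Let $\chi=\min\{1,(2-d(\cdot,S)/r)_+\}$. Using $-\int\chi H=\int\Gamma(\chi,u)$ and \eqref{eq:neg}, we get
\[
Ak\,m(T_r(S))\leq\int\Gamma(\chi,u)+\int\chi(H+Ak)_+\leq\frac Mr\,m(T_{3r}(S))+CkK^{-p}E.
\]
By the choice of $A$, we have $3^{2p}C_*M/r\leq Ak/2$. Hence $m(T_r(S))\leq CK^{-p}E$, which proves \eqref{eq:goal}.
\end{proof}

Parts (i) and (ii) together bound the volume of every ball from below. This gives the diameter estimate. It also gives a heat kernel bound, and with it the Kato condition of \cite{MR}; compare \cite{RS} for manifolds.

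\begin{proof}[Proof of Theorem~\ref{thm:main} (iv)]
By (iii) we may scale $w$ and $m$ so that $m(V)=1$. The constants below do not depend on $\eps$, which is chosen small. As $\kappa\leq2$, we have $k=\sqrt K\leq2$. By (ii) and \eqref{eq:basic}, $m(B_{C/k}(x))\geq1/2$ for every $x$. Fix $p_0=(2p+N)/4\in(N/2,p)$. H\"older's inequality gives $\int\kappa_-^{p_0}\leq\eps^{p_0/p}K^{p_0}$. Applying (i) with exponent $p_0$, and \eqref{eq:basic} for radii below one, we obtain
\begin{equation}\label{eq:balls}
m(x)\geq cK^{p_0},\qquad m(B_r(x))\geq c(kr)^{2p_0}\qquad(x\in V,\ 0<r\leq1/k).
\end{equation}
In particular, $V$ is finite.

\emph{Diameter.} Let $R=(1+\delta)\pi\sqrt{N/K}+C$ be the radius in (ii), and let $r=\delta/(\Lambda k)$. The set $\{\sigma(x,\cdot)>R\}$ has measure at most $C\eps$, so by \eqref{eq:balls} it contains no ball $B_r(y)$. Hence $\diam_\sigma(G)\leq R+\delta/k$. If $Ck\leq\delta$, this is at most $(1+2\delta)\pi\sqrt{N/K}$. Otherwise \eqref{eq:balls} gives $m(x)\geq c$, so $W\leq C\eps^{1/p}K$ pointwise, and Theorem~\ref{thm:old}.1 gives the same bound. It remains to replace $\delta$ by $\delta/2$.

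\emph{The Kato condition.} Let $\mathfrak k(T)=\int_0^T\|P_tW\|_\infty\,dt$ and $\Theta(t)=\|P_t\|_{1\to\infty}$. Suppose that $T\leq1/K$ and $\mathfrak k(T)\leq1/8$. For $s\leq t\leq T$, \eqref{eq:sg} gives
\[
\Gamma P_tf\leq P_s\Gamma P_{t-s}f+\tfrac14\sup_{t-s\leq t'\leq t}\|\Gamma P_{t'}f\|_\infty.
\]
Average over $s\in[0,t/2]$ and use $2\int_0^tP_s\Gamma P_{t-s}f\,ds=P_t(f^2)-(P_tf)^2$. This shows that $\Xi=\sup_{t\leq T}t\|\Gamma P_tf\|_\infty$ satisfies $\Xi\leq\|f\|_\infty^2+\Xi/2$. Thus $\Gamma P_tf\leq2\|f\|_\infty^2/t$ for $t\leq T$.

Let $f\geq0$ with $\int f=1$. Comparing $P_tf(x)=P_{t/2}(P_{t/2}f)(x)$ with its mean over $B_r(x)$, we get
\[
P_tf(x)\leq m(B_r(x))^{-1}+2\Lambda rt^{-1/2}\Theta(t/2).
\]
With $r=2^{-p_0-2}\sqrt t/\Lambda$ and \eqref{eq:balls}, this yields $\Theta(t)\leq C(Kt)^{-p_0}+2^{-p_0-1}\Theta(t/2)$. Since $\Theta$ is bounded on a finite graph, it follows that $\Theta(t)\leq C(Kt)^{-p_0}$ for $t\leq T$. Then
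\[
\|P_tW\|_\infty\leq\|P_t(W^p)\|_\infty^{1/p}\leq C\eps^{1/p}K(Kt)^{-p_0/p}.
\]
As $p_0<p$, we get $\mathfrak k(T)\leq C\eps^{1/p}<1/8$. By continuity in $T$,
\begin{equation}\label{eq:kato}
\mathfrak k(1/K)\leq C\eps^{1/p},\qquad\Theta(1/K)\leq C.
\end{equation}

\emph{Fundamental group.} By \cite[Lemma~2.4 and Theorem~6.1]{MR}, a finite graph with $\mathfrak k(T)\leq\frac12(1-e^{-KT/4})$ for some $T>0$ has finite fundamental group. By \eqref{eq:kato}, this applies with $T=1/K$.

\emph{Spectral gap.} Let $f$ be an eigenfunction for $\lambda_1$. We may assume $\lambda_1\leq2K$, since $N/(N-1)\leq2$. Then \eqref{eq:sg} at $t=1/K$ and \eqref{eq:kato} give
\[
e^{-4}\|\Gamma f\|_\infty\leq C\int\Gamma f+C\eps^{1/p}\|\Gamma f\|_\infty,
\]
so that $\|\Gamma f\|_\infty\leq C\int\Gamma f$. Now sum the curvature inequality, using $\int\Gamma_2f=\int(\Delta f)^2=\lambda_1\int\Gamma f$ and $\int W\leq\eps^{1/p}K$:
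\[
\frac{N-1}N\lambda_1\int\Gamma f\geq\int(K-W)\Gamma f\geq(1-C\eps^{1/p})K\int\Gamma f.
\]
For small $\eps$ this is the claimed bound.
\end{proof}

\end{document}
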